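\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[osf,sc]{mathpazo}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\prob}{prob}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbf{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\langle 1\rangle}

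\begin{document}

\title{Gauss's class number problem for the Carlitz module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that a positive proportion of the real cyclic extensions of $\F_q(t)$ of degree $p$ and of prime level have trivial Taelman class module, where $q>2$ is a power of $p$. For $p=2$ this is the analogue of Gauss's conjecture on real quadratic fields of class number one. For $p=2$ and $p=3$ we determine the limiting distribution of the entire class module, at all primes simultaneously.

{\it Mathematics Subject Classification (2020)}: 11G09, 11R58, 11R29.
\end{abstract}

{\small
\tableofcontents
}

\section{Introduction and statement of the theorems}\label{intro}

Fix a finite field $k$ of characteristic $p$ and cardinality $q>2$. Put $A=k[t]$, $K=k(t)$ and $K_\infty=k((t^{-1}))$, with the absolute value $|x|=q^{\deg x}$. For an $A$-algebra $B$, the \emph{Carlitz module} $C(B)$ is the $k$-vector space $B$ with $t$ acting by $x\mapsto tx+x^q$. An element $m\in A$ then acts through an additive polynomial $C_m(X)\in A[X]$ of degree $|m|$ and derivative $m$. The Carlitz exponential
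\[
 \exp X=\sum_{i\geq 0}\frac{X^{q^i}}{D_i},\qquad D_i=\prod_{0\le j<i}\bigl(t^{q^i}-t^{q^j}\bigr),
\]
is entire and satisfies $\exp(mX)=C_m(\exp X)$.

Let $L/K$ be a finite separable extension, let $R$ be the integral closure of $A$ in $L$, and put $L_\infty=L\otimes_K K_\infty$.

\begin{definition}[Taelman \cite{Taelman10}]
The \emph{class module} of $L$ is the $A$-module
\[
 H(L):=\frac{C(L_\infty)}{C(R)+\exp L_\infty}.
\]
We say that $L$ has \emph{class number one} if $H(L)=0$, and that $L$ is \emph{real} if the infinite place of $K$ splits completely in $L$.
\end{definition}

The module $H(L)$ is finite, and it takes the place of the ideal class group in Taelman's class number formula \cite{Taelman12}.

Gauss conjectured that infinitely many real quadratic number fields have class number one. The heuristics of Cohen and Lenstra \cite{CL} predict that this happens for about three quarters of the fields of prime discriminant, and they predict the frequency of every other class group as well. We answer the corresponding questions about $H(L)$ for real quadratic fields in characteristic $2$. We work more generally with cyclic extensions of degree $p$.

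\begin{definition}
Let $\cF_n$ be the set of pairs $(P,a)$, where $P\in A$ is a prime of degree $n$ and $a\in A$ is non-zero of degree less than $n$. To such a pair we attach the field
\[
 L_{P,a}:=K(y),\qquad y^p-y=a/P,
\]
with its automorphism $\sigma\colon y\mapsto y+1$. We call $P$ the \emph{level} of $L_{P,a}$, and we put $\eps=\sigma-1$.
\end{definition}

By Artin--Schreier theory these are exactly the real cyclic extensions of degree $p$ whose conductor is the square of a prime, each occurring $p-1$ times. The ramification is wild, so no smaller exponent is possible. For $p=2$ they are thus the counterparts of the real quadratic fields of prime discriminant. The genus of $L_{P,a}$ is $(p-1)(n-1)$.

\begin{theorem}\label{gauss}
The proportion of $(P,a)\in\cF_n$ for which $L_{P,a}$ has class number one is
\[
 \prod_{\ell}\left(1-\frac{1}{|\ell|(|\ell|-1)}\right)+O\!\left(\frac{\log n}{n}\right).
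\]
The product runs over all primes $\ell$ of $A$, and is positive.
\end{theorem}

To describe the other class modules we need a random model. Let $\hat A$ be the profinite completion of $A$ and put
\[
 \Lambda:=\hat A[\eps]/(\eps^2,\eps^{p-1}).
\]
Choose $\alpha\in\Lambda^\times$ and $\beta\in\Lambda$ independently, according to the Haar probability measures. For a finite $A[\eps]$-module $M$, let $\prob(M)$ be the probability that
\[
 \Lambda/(\alpha-1,\beta)\cong M.
\]
We will see that these probabilities add up to $1$. Our main result is the following.

\begin{theorem}\label{mainthm}
Write $H=H(L_{P,a})$. For every finite $A[\eps]$-module $M$, the proportion of $(P,a)\in\cF_n$ with $H/\eps^2H\cong M$ is
\[
 \prob(M)+O\!\left(\frac{\log n}{n}\right).
\]
If $p=2$ or $p=3$ then $\eps^2H=0$, so that this is the distribution of $H$ itself.
\end{theorem}

\begin{example}
If $p=2$ then $H$ is always cyclic. For monic $m$, it is isomorphic to $A/m$ with limiting frequency
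\begin{equation}\label{delta}
 \delta(m):=\frac1{|m|^2}\prod_{\ell\mid m}\left(1+\frac1{|\ell|}\right)
 \prod_{\ell\nmid m}\left(1-\frac{1}{|\ell|(|\ell|-1)}\right).
\end{equation}
\end{example}

\begin{example}
If $p$ is odd then $H/\eps H\cong A/m$ with the same frequency $\delta(m)$. Given $m$, the module $\eps H/\eps^2H$ is distributed as $A/(m,u)$ with $u$ uniform in $A/m$. Hence the Galois group acts trivially on $H$ with limiting frequency
\[
 \prod_\ell\left(1-\frac1{|\ell|^2(|\ell|-1)}\right).
\]
\end{example}

\begin{remark}
The hypothesis $q>2$ is necessary. For $q=2$ the submodule of $C(A)$ generated by $1$ is $\{0,1,t,t+1\}$. Propositions \ref{descent} and \ref{firstlayer} remain valid in this case, and give $\dim_kH(L_{P,a})=n-2$ for all $n\ge2$.
\end{remark}

\begin{remark}
The class number formula \cite[Thm 1]{Taelman12} says that the zeta value $\zeta(R,1)$ is the product of a regulator and the monic generator of the Fitting ideal of $H(L)$. For $L=L_{P,a}$, a comparison of Euler factors gives
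\[
 \zeta(R,1)=\zeta(A,1)^p\,(1-P^{-1})^{p-1}.
\]
So for $p\le 3$ Theorem \ref{mainthm} also gives the distribution of the regulator.
\end{remark}

\begin{remark}
Class modules have been studied for cyclotomic function fields by Angl\`es and Taelman \cite{AT}, and along $\mathbf Z_p$-extensions by Kataoka and Okumura \cite{KO}, who introduced class modules with a modulus for that purpose. The modules $I(\fa)$ of \S\ref{secdescent} are of this kind, and we claim no originality for the descent statement in Proposition \ref{descent}. Equivariant $L$-values of an Artin--Schreier extension appear in work of Beaumont \cite{Beaumont}. We know of no published result on the frequency of a given class module in a family of fields.
\end{remark}

\begin{remark}
We deduce Theorem \ref{gauss} by identifying Gauss's problem with Artin's primitive root problem for the Carlitz module. The latter was solved by Hsu \cite{Hsu97}, following Hooley \cite{Hooley}; see \cite{HY,KT} for generalizations. We need the variant with prescribed index, treated for the multiplicative group by Lenstra \cite{Lenstra}, and we include a proof by the same method. Theorem \ref{mainthm} for odd $p$ requires a further equidistribution statement, which is proved in \S\S\ref{secspin}--\ref{secsecond}.
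\end{remark}

\begin{remark}
The whole of $H(L)$ is killed by $p$. For an extension of degree $p$ it therefore behaves like the part of an ideal class group that is governed by genus theory and its refinements (compare Gerth \cite{Gerth}), and our method depends on this. It says nothing about quadratic fields in odd characteristic, or about ordinary ideal class groups. For $p\geq5$ we do not determine $\eps^2H$. It seems natural to expect the same model, with $\Lambda$ replaced by $\hat A[\eps]/(\eps^{p-1})$.
\end{remark}

\bigskip

Here is an outline of the argument.

In \S\ref{secdescent} we show that the trace identifies $H/\eps H$ with the quotient of $C(A/P)$ by the submodule generated by $1$. This quotient is cyclic, say $A/m$. In particular $L_{P,a}$ has class number one if and only if $1$ generates $C(A/P)$. In \S\ref{secindex} we find the distribution of $m$ as $P$ varies.

For odd $p$, the module $H/\eps^2H$ is described by two further elements of $A/m$, which depend $\F_p$-linearly on $a$. They are equidistributed as soon as the resulting linear map to $(A/m)^2$ is onto. Suppose that it is not. The prime $P$ splits completely in a Galois extension $F$ that depends only on $m$. Let $\fP$ be a prime above it, and let $\pi$ be a function whose divisor is $\fP$ outside a fixed finite set of places. In \S\ref{secsecond} we use residues and the Cartier operator to turn the failure of surjectivity into a congruence
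\[
 \varphi+\sum_{\tau\neq1}c_\tau\frac{(\tau\pi)'}{\tau\pi}\equiv0\pmod{\fP}.
\]
Here $\tau$ runs over $\Gal(F/K)$, the $c_\tau\in\F_p$ are not all zero, and $\varphi$ lies in a fixed finite set. We prove in \S\ref{secspin} that such congruences are rare.

\bigskip

\emph{Notation and conventions}

A \emph{prime} of $A$ is a monic irreducible polynomial. We write $\fm=\{x\in K_\infty:|x|<1\}$, and $\one=\{C_c(1):c\in A\}$ for the submodule of $C(A)$ generated by $1$. The set of roots of $C_m(X)$ in a separable closure of $K$ is $C[m]$. The derivation $f\mapsto f'$ is $d/dt$, extended to separable extensions of $K$.

We use the following classical facts, for which see \cite{Hayes} and \cite[Ch.\ 3 and 7]{Goss}. For a prime $P$ one has $C_P(X)\equiv X^{|P|}$ modulo $P$. For monic $m$ one has $C[m]\cong A/m$. The extension $K(C[m])/K$ has Galois group $(A/m)^\times$, is ramified at the primes dividing $m$ (since $q>2$), and embeds in $K_\infty((-t)^{1/(q-1)})$.

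Implied constants may depend on $q$ and, unless we say otherwise, on the objects ($M$, $m$, $F$) that are held fixed while $n$ grows.

\section{Descent}\label{secdescent}

In this section we compute the Galois coinvariants of a class module. The first lemma is the well-known description of the class module and the units of $K$.

\begin{lemma}\label{base}
We have $\exp\fm=\fm$, $K_\infty=A+\exp K_\infty$ and $A\cap\exp K_\infty=\one$.
\end{lemma}

\begin{proof}
For $|x|\le1$ we have $|\exp x-x|\le q^{-q}|x|$. So $\exp$ is an isometric bijection of the closed unit disc, and the first two claims follow. Let $u$ be the element of this disc with $\exp u=1$. Then $|u|=1$, so $K_\infty=Au\oplus\fm$. For $c\in A$ and $x\in\fm$, the element $\exp(cu+x)=C_c(1)+\exp x$ lies in $A$ if and only if $x=0$.
\end{proof}

For a non-zero ideal $\fa\subset A$ we put
\[
 I(\fa):=\frac{C(K_\infty)}{C(\fa)+\exp K_\infty}.
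\]
By Lemma \ref{base} this is the quotient of $C(A/\fa)$ by the submodule generated by $1$.

\begin{proposition}\label{descent}
Let $L/K$ be Galois with group $G$, and put $\fa=\Tr_{L/K}R$. The trace induces an isomorphism $H(L)_G\cong I(\fa)$. If $G$ is a $p$-group, then $L$ has class number one if and only if $1$ generates $C(A/\fa)$.
\end{proposition}

\begin{proof}
By the normal basis theorem $L_\infty$ is a free $K_\infty[G]$-module of rank one. Hence the trace identifies $(L_\infty)_G$ with $K_\infty$. It commutes with the Carlitz action and with $\exp$, so it maps $R+\exp L_\infty$ onto $\fa+\exp K_\infty$. This proves the first claim. The second follows because the augmentation ideal of $k[G]$ is nilpotent when $G$ is a $p$-group.
\end{proof}

The following corollary is not needed later. It settles the analogue of Weber's class number problem for the tower of conductors $t^n$.

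\begin{corollary}
Every finite Galois $p$-extension of $K$ that is unramified outside $t$ and $\infty$ has class number one. In particular this holds for the maximal real subfield of $K(C[t^n])$, for all $n\geq1$.
\end{corollary}

\begin{proof}
The trace is locally surjective at unramified primes, so $\fa$ is a power of $tA$. The $k$-vector space $\one$ contains $1$ and $C_{t-1}(1)=t$. If $z\in A$ has $t$-adic valuation $i\geq1$, then $C_t(z)=tz+z^q$ has valuation $i+1$, since $q>2$. So $\one$ contains elements of every valuation, and maps onto $A/\fa$. The real subfield in question has Galois group $(A/t^n)^\times/k^\times$, which is a $p$-group.
\end{proof}

Let $P$ be a prime. The module $C(A/P)$ is cyclic, since $C_d(X)$ has at most $|d|$ roots in a field. It is killed by $P-1$ and has $|P-1|$ elements. So $C(A/P)\cong A/(P-1)$.

\begin{definition}
The \emph{index} $m(P)$ is the monic divisor of $P-1$ for which $I(PA)\cong A/m(P)$.
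\end{definition}

\begin{proposition}\label{firstlayer}
For $L=L_{P,a}$ and $H=H(L)$ we have
\[
 R=A\oplus PAy\oplus\cdots\oplus PAy^{p-1},\qquad
 H/\eps H\cong A/m(P),\qquad \eps^{p-1}H=0 .
\]
\end{proposition}

\begin{proof}
The ring $A[1/P][y]$ is \'etale over $A[1/P]$, so it equals $R[1/P]$. The prime $P$ is totally ramified, and $y$ has a simple pole at the place above it. Thus the non-zero terms of a sum $\sum_{i<p}f_iy^i$ with $f_i\in K$ have distinct valuations there. The sum is integral at that place if and only if each term is, which gives the description of $R$.

We have $\Tr y^i=0$ for $i<p-1$ and $\Tr y^{p-1}=-1$. Hence $\Tr R=PA$, and the second claim follows from Proposition \ref{descent}. Finally $\eps^{p-1}=\sum_i\sigma^i$ maps $L_\infty$ into $K_\infty=A+\exp K_\infty$, so it kills $H$.
\end{proof}

\section{Distribution of the index}\label{secindex}

For monic $m\in A$, let $F_m$ be the splitting field of $C_m(X)-1$ over $K$. It contains $C[m]$. If $\lambda$ generates $C[m]$ and $C_m(\xi)=1$, then $F_m=K(\lambda,\xi)$. We put
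\[
 N(m):=|m|\cdot\#(A/m)^\times .
\]

\begin{lemma}[Kummer theory]\label{kummer}
The map $\tau\mapsto(\tau\lambda,\tau\xi-\xi)$ is a bijection from $\Gal(F_m/K)$ to the set of pairs consisting of a generator of $C[m]$ and an element of $C[m]$. In particular $[F_m:K]=N(m)$. The field $F_m$ has constant field $k$ and genus at most $N(m)\deg m$.
\end{lemma}

\begin{proof}
We may assume $m\ne1$. The map $\tau\mapsto\tau\xi-\xi$ identifies $\Gal(F_m/K(\lambda))$ with a subgroup of $C[m]$ that is stable under $(A/m)^\times$. Since $q>2$, every element of $A/m$ is a sum of two units. So this subgroup is $C[m/d]$ for some monic $d\mid m$. It fixes $C_{m/d}(\xi)$, and therefore all roots of $C_d(X)-1$ lie in the abelian extension $K(\lambda)$.

An automorphism of $K(\lambda)$ that multiplies $\lambda$ by a scalar in $k\setminus\{0,1\}$ has exactly one fixed point among these roots. By commutativity that root is fixed by the whole Galois group, so it is a non-zero element $z$ of $A$. Since $q>2$, the degrees of $z, C_t(z), C_{t^2}(z),\dots$ strictly increase. Hence $C_d(z)=1$ forces $d=1$. This proves the first claim.

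The polynomial $C_m(X)-1$ has the root $\exp(u/m)$ in $K_\infty$, where $\exp u=1$. So $F_m$ embeds in $K_\infty((-t)^{1/(q-1)})$. It follows that its constant field is $k$ and that it is tamely ramified at infinity. The polynomials $C_m(X)$ and $C_m(X)-1$ are monic with derivative $m$, so the finite part of the different of $F_m/K$ divides $m^2$. The Riemann--Hurwitz formula now gives $2g-2\le N(m)(2\deg m-1)$.
\end{proof}

\begin{lemma}\label{weil}
The number of primes $P$ of degree $n$ with $m\mid m(P)$ is
\[
 \frac{q^n}{nN(m)}+O\!\left((1+\deg m)\frac{q^{n/2}}n\right),
\]
with an implied constant independent of $m$.
\end{lemma}

\begin{proof}
We have $m\mid m(P)$ if and only if $m\mid P-1$ and $1\in mC(A/P)$. This says that $C_m(X)-1$ has $|m|$ distinct roots in $A/P$, that is, that $P$ splits completely in $F_m$.

By Weil's theorem, a function field of genus $g$ with constant field $k$ has $q^n/n+O((g+1)q^{n/2}/n)$ places of degree $n$. Each completely split prime of degree $n$ lies below $N(m)$ such places of $F_m$. Any other place of degree $n$ lies above $\infty$, above a prime of degree $n$ dividing $m$, or above a prime whose degree $j$ is a proper divisor of $n$. A place of $K$ of degree $j$ lies below at most $N(m)j/n$ places of degree $n$. So the other places number $O(N(m)(q^{n/2}+\deg m)/n)$, and the claim follows from Lemma \ref{kummer}.
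\end{proof}

We also need the Brun--Titchmarsh inequality of Hsu \cite{Hsu96}: for monic $d$ with $\deg d<n$, the number of primes $P\equiv1\bmod d$ of degree $n$ is
\begin{equation}\label{bt}
 O\!\left(\frac{q^n}{\#(A/d)^\times\cdot(n-\deg d)}\right),
\end{equation}
uniformly in $d$ and $n$.

\begin{proposition}\label{index}
Fix a monic $m\in A$. The proportion of primes $P$ of degree $n$ with $m(P)=m$ is $\delta(m)+O(\log n/n)$.
\end{proposition}

\begin{proof}
(See also \cite{Hooley,Hsu97}.) Expanding (\ref{delta}) gives $\delta(m)=\sum_d\mu(d)/N(md)$, where $d$ runs over the monic polynomials. Put $J=\lfloor\log_qn\rfloor$ and call a prime \emph{small} if its degree is at most $J$. There are $2^{O(n/\log n)}$ squarefree products $d$ of small primes, and each has degree $O(n)$.

By inclusion--exclusion and Lemma \ref{weil}, the number of $P$ such that $m\mid m(P)$, and $m\ell\nmid m(P)$ for all small $\ell$, is
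\[
 \frac{q^n}n\sum_d\frac{\mu(d)}{N(md)}+O\bigl(2^{O(n/\log n)}q^{n/2}\bigr)
 =\frac{q^n}n\left(\delta(m)+O\!\left(\frac1n\right)\right).
\]
Here the sum is over these products $d$, and we have used $\sum_{\deg\ell>J}1/N(\ell)=O(q^{-J})$.

It remains to show that only $O(q^n\log n/n^2)$ primes $P$ have an index divisible by some prime $\ell$ with $\deg\ell>J$. We distinguish three ranges.

For $J<\deg\ell\le n/2-J$, summing Lemma \ref{weil} over $\ell$ gives $O(q^{n-J}/n)$ primes $P$.

For $|\deg\ell-n/2|<J$ we use $P\equiv1\bmod\ell$. The sum of $1/|\ell|$ over this range is $O(J/n)$, so (\ref{bt}) gives $O(Jq^n/n^2)$ primes $P$.

For $\deg\ell\ge n/2+J$, the prime $P$ divides $C_b(1)$, where $b=(P-1)/\ell$ is monic of degree at most $n/2-J$. The polynomial $C_b(1)$ is non-zero of degree at most $|b|$. The product of all these $C_b(1)$ thus has degree $O(q^{n-2J})$, and it has $O(q^{n-2J}/n)$ prime factors of degree $n$.
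\end{proof}

\section{Logarithmic derivatives of conjugate primes}\label{secspin}

The result of this section concerns the value at a prime of the logarithmic derivatives of the generators of its conjugates. These values are additive relatives of the spin symbols of Friedlander, Iwaniec, Mazur and Rubin \cite{FIMR}. The proof combines Ekedahl's sieve \cite{Ekedahl} with Poonen's use of $p$-th powers to make a function and its derivative independent \cite{Poonen03}.

\bigskip

Let $F/K$ be a Galois extension of degree $N$, with group $\Gamma$ and constant field $k$.

\begin{proposition}\label{spin}
There are a finite set $\Sigma$ of places of $F$ and, for each place $\fP\notin\Sigma$, an element $\pi_\fP\in F^\times$, with the following properties.
\begin{enumerate}
\item The divisor $\dv(\pi_\fP)-\fP$ is supported on $\Sigma$.
\item Let $\varphi\in F$, and let $c_\tau\in\F_p$, for $\tau\in\Gamma\setminus\{1\}$, be not all zero. Then the number of $\fP$ of degree $n$ for which
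\begin{equation}\label{spinfn}
 \varphi+\sum_{\tau\ne1}c_\tau\frac{(\tau\pi_\fP)'}{\tau\pi_\fP}
\end{equation}
vanishes at $\fP$ is $O(q^{n-n/(pN)})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $r=pN$. Let $g$ be the genus of $F$ and let $D$ be the pole divisor of $t$, which has degree $N$. Let $\Sigma$ be the set of places of degree less than $g+r$. It contains the support of $D$.

For $\fP\notin\Sigma$ of degree $n$, put $s=\lceil(n+g)/r\rceil$. The divisor $psD-\fP$ has degree at least $g$ and less than $g+r$. By Riemann--Roch there is a $\pi=\pi_\fP$ such that $\dv(\pi)+psD-\fP$ is effective. This effective divisor is supported on $\Sigma$, which gives the first property.

The integral closure of $A$ in $F$ is free of rank $r$ over $k[t^p]$. Fix a basis $\theta_1,\dots,\theta_r$ and write
\[
 \pi=x_1\theta_1+\dots+x_r\theta_r,\qquad x_i\in k[t^p].
\]
The $\theta_i$ also form a basis of $F\otimes_KK_\infty$ over $k((t^{-p}))$, and $t^{-ps}\pi$ lies in a fixed bounded subset of this space. So each $x_i$ is a polynomial in $t^p$ of degree at most $s+O(1)$, and ranges over a set of size $O(q^s)$. The tuple $x=(x_1,\dots,x_r)$ determines $\fP$.

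Consider the $2N$ linear forms
\[
 U_\tau=\sum_i(\tau\theta_i)X_i,\qquad V_\tau=\sum_i(\tau\theta_i)'X_i\qquad(\tau\in\Gamma).
\]
Since $x_i'=0$, we have $U_\tau(x)=\tau\pi$ and $V_\tau(x)=(\tau\pi)'$. These forms are linearly independent over $F$. Indeed, a relation among them gives
\[
 \sum_\tau a_\tau\,\tau f+\sum_\tau b_\tau\,(\tau f)'=0\qquad\text{for all }f\in F.
\]
Comparing this identity for $tf$ and for $f$ gives $\sum b_\tau\,\tau f=0$. By the independence of characters all $b_\tau$ vanish, and then so do all $a_\tau$.

It follows that the polynomial
\[
 \Phi=\Bigl(\varphi+\sum_{\tau\ne1}c_\tau\frac{V_\tau}{U_\tau}\Bigr)\prod_{\tau\ne1}U_\tau\in F[X_1,\dots,X_r]
\]
is not divisible by $U_1$. Dividing with respect to $X_1$, we write $\Phi=U_1\Theta+\Psi$ with $\Psi\in F[X_2,\dots,X_r]$ non-zero.

Take $n$ so large that the coefficients of $\Theta$ are integral at all places of degree $n$, and suppose that (\ref{spinfn}) vanishes at $\fP$. Then $\Phi(x)$ and $U_1(x)$ vanish at $\fP$, hence so does $\Psi(x_2,\dots,x_r)$.

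There are $O(q^{(r-1)s})$ tuples $(x_2,\dots,x_r)$. If the value of $\Psi$ is non-zero, it is a function with $O(n)$ poles, counted with degree and multiplicity. It then vanishes at only $O(1)$ places of degree $n$. The value of $\Psi$ is zero for $O(q^{(r-2)s})$ tuples, since $\Psi$ is a fixed non-zero polynomial, and each of these can be completed by $O(q^s)$ values of $x_1$. In total we obtain $O(q^{(r-1)s})=O(q^{n-n/r})$ places $\fP$.
\end{proof}

\section{The second layer}\label{secsecond}

Throughout this section $p$ is odd. We first give a presentation of $H/\eps^2H$, and then show that its entries are equidistributed as $a$ varies.

\bigskip

Fix a prime $P$ of degree $n$, and put $m=m(P)$ and $I=I(PA)$. Choose $\gamma\in A$ whose class generates $C(A/P)$, and $e\in A$ with $C_e(\gamma)\equiv1\bmod P$. Then $m=\gcd(P-1,e)$, and $\gamma$ generates $I\cong A/m$. Put
\[
 b_1=C_{P-1}(\gamma),\qquad b_2=C_e(\gamma)-1 .
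\]
Both lie in $PA$. For $a\in A$ with $\deg a<n$ put
\[
 h=a/P,\qquad \eta=-h-h^p-h^{p^2}-\cdots\in\fm ,
\]
so that
\begin{equation}\label{eta}
 \eta^{p^i}=\eta+h+h^p+\dots+h^{p^{i-1}}\qquad(i\ge1).
\end{equation}
Define $d_1(a),d_2(a)\in A/m$ by
\[
 b_i\eta=C_{d_i(a)}(\gamma)\quad\text{in }I .
\]
The maps $d_1$ and $d_2$ are $\F_p$-linear.

\begin{proposition}[Presentation]\label{presentation}
For $a\ne0$ and $H=H(L_{P,a})$ we have
\[
 H/\eps^2H\cong A[\eps]\big/\bigl(\eps^2,\;P-1+d_1(a)\eps,\;e+d_2(a)\eps\bigr).
\]
\end{proposition}

The ideal on the right contains $m\eps$, so it does not depend on how the $d_i(a)$ are lifted to $A$.

\begin{proof}
The module $L_\infty$ is free of rank one over $K_\infty[\eps]/(\eps^p)$. So $\eps^{p-2}$ identifies $L_\infty/\eps^2L_\infty$ with $V=K_\infty\oplus K_\infty y$, compatibly with the Carlitz action and with $\exp$. By Proposition \ref{firstlayer} it maps $R$ onto $PA\oplus PAy$. Hence
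\[
 H/\eps^2H\cong V/(PA+PAy+\exp V).
\]
The element $\vartheta=y-\eta$ satisfies $\vartheta^p=\vartheta$ and $\eps\vartheta=1$. Sending $\vartheta$ to $1$ identifies $V$ with $K_\infty\oplus K_\infty\eps$. Under this identification the Carlitz action and $\exp$ are taken coefficientwise, and $y$ becomes $1+\eta\eps$. Put $Q=C(K_\infty)/\exp K_\infty=C(A)/\one$. We obtain
\[
 H/\eps^2H\cong\frac{Q\oplus I\eps}{\{\,b+b\eta\eps: b\in PA\,\}} .
\]
The class of $\gamma$ generates this $A[\eps]$-module, since it does so modulo $\eps$. Taking $b=b_1$ and $b=b_2$ shows that $\gamma$ is killed by the stated ideal.

For the converse, note that the map $C(PA)\to I$, $b\mapsto b\eta$, is $A$-linear. Indeed, (\ref{eta}) shows that
\[
 C_t(b\eta)-C_t(b)\eta=b^q(h+h^p+\dots+h^{q/p})\in PA .
\]
Now suppose that $c+c'\eps$ kills $\gamma$. Then there are $b\in PA$ and $j\in A$ with
\[
 b=C_c(\gamma)-C_j(1),\qquad b\eta=C_{c'}(\gamma)\ \text{ in }I .
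\]
Reducing the first equation modulo $P$ gives $c=i(P-1)+je$ for some $i\in A$. So $b=C_i(b_1)+C_j(b_2)$, and the second equation gives $c'\equiv id_1(a)+jd_2(a)\bmod m$. Thus $c+c'\eps$ lies in the stated ideal.
\end{proof}

\begin{theorem}\label{onto}
Fix a monic $m\in A$. For all but $O(q^{n-n/(pN(m))})$ primes $P$ of degree $n$ and index $m$, the map
\[
 (d_1,d_2)\colon\{a\in A:\deg a<n\}\to(A/m)^2
\]
is surjective.
\end{theorem}

We prepare the proof with two lemmas. We may assume $m\neq1$. Write
\[
 C_m(X)=\sum_{i=0}^rm_iX^{p^i},\qquad m_0=m,\quad m_r=1,\quad p^r=|m| .
\]
Define additive polynomials in $A[Y]$ by $E_0=0$ and $E_{s+1}=(E_s-m_sY)^p$, and put
\[
 E(Y)=E_r(Y)-Y,\qquad B(X,Y)=\sum_{s=1}^rX^{p^s}E_s(Y).
\]
The polynomial $E$ has degree $p^r$, derivative $-1$ and leading coefficient $-m^{p^r}$. Let $W$ be its group of roots in the separable closure of $K$. The next lemma is a form of Poonen's duality between a Drinfeld module and its adjoint \cite{Poonen96}.

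\begin{lemma}[Pairing]\label{pairing}
The polynomial $B$ defines a perfect Galois-invariant pairing $C[m]\times W\to\F_p$. In particular $W\subset K(C[m])$.
\end{lemma}

\begin{proof}
From $E_s^p=E_{s+1}+(m_sY)^p$ and $E_{r+1}=E^p$ we find
\[
 B^p-B=\bigl(YC_m(X)+X^{p^r}E(Y)\bigr)^p .
\]
So $B$ takes values in $\F_p$ on $C[m]\times W$. It is bi-additive and has coefficients in $A$. If $\rho\in W$ is non-zero, then $B(X,\rho)$ is a polynomial in $X^p$ of degree $p^{r-1}$, with leading coefficient $\rho$. It therefore does not vanish on all of $C[m]$. Since both groups have order $p^r$, the map $W\to\Hom(C[m],\F_p)$ is bijective.
\end{proof}

For a differential $\omega$ of $K$, let $\res\omega\in A/P$ be its residue at $P$ and let $\Res\omega\in\F_p$ be the absolute trace of that residue. If $P$ is the only finite pole of $\omega$, then by the residue theorem $\Res\omega$ is the absolute trace of the coefficient of $t^{-1}$ in $\omega/dt\in K_\infty$.

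Let $\cC$ be the Cartier operator. It is additive and satisfies
\[
 \cC(f^p\omega)=f\,\cC\omega,\qquad(\res\cC\omega)^p=\res\omega,\qquad\text{hence}\quad\Res(f^p\omega)=\Res(f\,\cC\omega).
\]
For every $j\ge-1$ it preserves the space of those $\omega\in P^{-1}A\,dt$ with $\deg(\omega/dt)\le j$.

Let $\psi\colon I\to\F_p$ be $\F_p$-linear. We regard it as a function on $K_\infty$. It vanishes on $PA+\fm$, and the residue pairing on $A/P$ is perfect. So there is a unique $\omega=w\,dt/P$ with $\deg w<n$ such that $\psi(z)$ is the absolute trace of the coefficient of $t^{-1}$ in $zw/P$, for all $z\in K_\infty$. In particular
\[
 \psi(z)=\Res(z\omega)\qquad\text{for }z\in A[1/P].
\]
For $0\le s\le r$ we put
\[
 \omega_s=\sum_{j=0}^{r-s}\cC^j(m_{s+j}\omega)\in P^{-1}A\,dt .
\]
The degree of $\omega_s/dt$ is bounded above in terms of $m$ alone.

\begin{lemma}[Residues]\label{residues}
We have $E(\res\omega)=0$ and $\res\omega_s=E_s(\res\omega)$. For all $z\in A$,
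\[
 \psi\bigl(C_m(z)\eta\bigr)=-\Res\Bigl(h\sum_{s=1}^rz^{p^s}\omega_s\Bigr).
\]
\end{lemma}

\begin{proof}
Since $m$ kills $I$, the function $\psi\circ C_m$ vanishes on $K_\infty$. So for $z\in A$ we have $\Res(z\omega_0)=\psi(C_m(z))=0$, which shows that $\res\omega_0=0$. The relation $\omega_s=m_s\omega+\cC\omega_{s+1}$ then gives $\res\omega_s=E_s(\res\omega)$ by induction. As $\omega_r=\omega$, we also get $E(\res\omega)=0$.

By (\ref{eta}),
\[
 C_m(z\eta)=C_m(z)\eta+\sum_{0\le j<i\le r}m_i\bigl(hz^{p^{i-j}}\bigr)^{p^j}.
\]
Apply $\psi$. The left-hand side gives zero, and the term with index $(i,j)$ gives $\Res\bigl(hz^{p^{i-j}}\cC^j(m_i\omega)\bigr)$. Collecting the terms with $i-j=s$ proves the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onto}]
Put $F=F_m$ and $\Gamma=\Gal(F/K)$, and let $\Sigma$ and the $\pi_\fP$ be as in Proposition \ref{spin}. Take $n$ larger than the degree of every place in $\Sigma$. Let $P$ be a prime of degree $n$ and index $m$ for which $(d_1,d_2)$ is not onto. Then there are $\F_p$-linear maps $\psi_1,\psi_2\colon I\to\F_p$, not both zero, with
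\begin{equation}\label{degenerate}
 \psi_1(b_1\eta)+\psi_2(b_2\eta)=0\qquad\text{for all }a .
\end{equation}
We write $\omega_i$ and $\omega_{i,s}$ for the differentials attached to $\psi_i$.

\emph{Step 1: a differential that vanishes at $P$.} Put $z_1=C_{(P-1)/m}(\gamma)$ and $z_2=C_{e/m}(\gamma)$, so that $b_1=C_m(z_1)$ and $b_2=C_m(z_2)-1$. We have $\psi_2(\eta)=0$ because $\eta\in\fm$. So by Lemma \ref{residues}, condition (\ref{degenerate}) says that $\Res(h\Omega)=0$ for all $a$, where
\[
 \Omega=\sum_{s=1}^r\bigl(z_1^{p^s}\omega_{1,s}+z_2^{p^s}\omega_{2,s}\bigr)\in P^{-1}A\,dt .
\]
Write $\Omega=\Omega_0+Z\,dt$ with $Z\in A$ and $\deg(\Omega_0/dt)<0$. Then $h\Omega_0/dt$ has degree at most $-2$, so $\Res(h\Omega_0)=0$. Hence $\Res(aZ\,dt/P)=0$ for all $a$, and $P$ divides $Z$. In other words, $\Omega-\Omega_0$ vanishes at $P$.

\emph{Step 2: passage to $F$.} The prime $P$ splits completely in $F$. Choose a place $\fP$ above it and put $\pi=\pi_\fP$. The polynomials $C_m(X)$, $C_m(X)-1$ and $E(Y)$ split in $F$, and modulo $P$ they keep their degrees and remain separable. So there are $\lambda\in C[m]$, a root $\xi$ of $C_m(X)-1$, and $\rho_1,\rho_2\in W$ with
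\[
 \lambda\equiv z_1,\qquad\xi\equiv z_2,\qquad\rho_i\equiv\res\omega_i\pmod\fP .
\]
The element $\lambda$ generates $C[m]$, since $z_1$ has annihilator $mA$ in $C(A/P)$. The $\rho_i$ are not both zero.

For $f\in F$ integral at the places above $P$, consider the $\Gamma$-invariant differential
\[
 T(f)=\sum_{\tau\in\Gamma}(\tau f)\,\frac{d(\tau\pi)}{\tau\pi}.
\]
For $\tau\ne1$ the function $\tau\pi$ is a unit at $\fP$. So $T(f)$ has at most a simple pole at $\fP$, with residue $f\bmod\fP$. By Lemma \ref{residues}, the differentials
\begin{equation}\label{differences}
 \omega_{i,s}-T\bigl(E_s(\rho_i)\bigr)\qquad\text{and}\qquad
 \Omega_0-T\bigl(B(\lambda,\rho_1)+B(\xi,\rho_2)\bigr)
\end{equation}
are therefore regular at $\fP$. Being $\Gamma$-invariant, they are regular at all places above $P$.

Their remaining poles are bounded by a divisor of $F$ that does not depend on $P$. Indeed, there are only finitely many possibilities for $\lambda,\xi,\rho_1,\rho_2$; away from $P$ the forms $d(\tau\pi)/\tau\pi$ have only simple poles, all in $\Gamma\Sigma$; and $\omega_{i,s}$ and $\Omega_0$ have poles of bounded order at infinity. Since $k$ is finite, the differentials (\ref{differences}) lie in a finite set that does not depend on $P$.

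For $s\geq1$, the functions $z_1^{p^s}-\lambda^{p^s}$ and $z_2^{p^s}-\xi^{p^s}$ vanish to order at least $2$ at $\fP$. So we may replace $z_1,z_2$ by $\lambda,\xi$ in the formula for $\Omega$, and $\Omega-\Omega_0$ will still vanish at $\fP$. Substituting (\ref{differences}) and dividing by $dt$, we find that
\begin{equation}\label{final}
 \varphi+\sum_{\tau\in\Gamma}c_\tau\frac{(\tau\pi)'}{\tau\pi}\equiv0\pmod\fP ,
\end{equation}
where $\varphi$ lies in a finite subset of $F$ independent of $P$, and
\[
 c_\tau=B(\lambda-\tau\lambda,\tau\rho_1)+B(\xi-\tau\xi,\tau\rho_2).
\]

\emph{Step 3: the coefficients.} Clearly $c_1=0$. By Lemma \ref{pairing} we have $c_\tau\in\F_p$ and
\[
 c_{\tau^{-1}}=B(\tau\lambda-\lambda,\rho_1)+B(\tau\xi-\xi,\rho_2).
\]
Suppose that all $c_\tau$ vanish. By Lemma \ref{kummer}, as $\tau$ runs through the stabilizer of $\lambda$, the element $\tau\xi-\xi$ runs through $C[m]$. So $\rho_2=0$.

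It follows that the additive function $B(-,\rho_1)$ is constant on the generators of $C[m]$. For $c\in k\setminus\{0,1\}$, the generator $\lambda$ is the sum of the generators $c\lambda$ and $(1-c)\lambda$, so the constant is zero. Every element of $C[m]$ is a sum of two generators, so $\rho_1=0$ as well. This is a contradiction.

Thus (\ref{final}) is one of finitely many congruences of the type considered in Proposition \ref{spin}. That proposition bounds the number of possible $\fP$, and $\fP$ determines $P$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{gauss}]
By Proposition \ref{firstlayer}, the field $L_{P,a}$ has class number one if and only if $m(P)=1$. Every prime of degree $n$ occurs in $\cF_n$ with the same number of values of $a$. So the proportion is $\delta(1)+O(\log n/n)$, by Proposition \ref{index}. The product $\delta(1)$ is positive because its factors are positive and $\sum_\ell|\ell|^{-2}$ converges.
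\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
That $\eps^2H=0$ for $p\le3$ is part of Proposition \ref{firstlayer}.

Let $\alpha_0\in\hat A^\times$ and $\beta_0\in\hat A$ be the constant terms of $\alpha$ and $\beta$. For monic $d$, both $\alpha_0-1$ and $\beta_0$ are divisible by $d$ with probability $1/N(d)$. By inclusion--exclusion they generate the ideal $m\hat A$ with probability $\delta(m)$. Since $\sum_d1/N(d)$ converges, they almost surely generate such an ideal for some $m$. So the random module is almost surely finite, and $\sum_M\prob(M)=1$.

For $p=2$ we have $\Lambda=\hat A$ and $H\cong A/m(P)$, and the theorem follows from Proposition \ref{index}.

Now let $p$ be odd. For monic $m$ and $u_1,u_2\in A/m$ put
\[
 M_m(u_1,u_2)=A[\eps]\big/\bigl(\eps^2,\;m+u_1\eps,\;u_2\eps\bigr).
\]
Let $\kappa_m(M)$ be the proportion of pairs $(u_1,u_2)$ for which this module is isomorphic to $M$. It is non-zero for at most one $m$, since $M_m(u_1,u_2)/\eps=A/m$.

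In the random model, condition on $\alpha_0$ and $\beta_0$, and suppose that $(\alpha_0-1,\beta_0)=m\hat A$. The coefficients of $\eps$ in $\alpha$ and $\beta$ are independent and Haar distributed in $\hat A$. This remains true after we apply a matrix in $\GL_2(\hat A)$ that takes the vector $(\alpha_0-1,\beta_0)$ to $(m,0)$. Hence
\[
 \prob(M)=\sum_m\delta(m)\kappa_m(M).
\]

On the arithmetic side, let $P$ be a prime of degree $n$ and index $m$ for which $(d_1,d_2)$ is onto. Since this map is $\F_p$-linear, its values are uniformly distributed in $(A/m)^2$ as $a$ runs through all polynomials of degree less than $n$. Choose a matrix in $\GL_2(A)$ that takes $(P-1,e)$ to $(m,0)$. It does not depend on $a$. Applying it to the relations in Proposition \ref{presentation}, and discarding $a=0$, we see that $H/\eps^2H\cong M$ for a proportion $\kappa_m(M)+O(q^{-n})$ of the non-zero $a$.

Only primes $P$ with $A/m(P)\cong M/\eps M$ can contribute, so at most one index $m$ is involved. By Proposition \ref{index} and Theorem \ref{onto}, the primes of that index form a proportion $\delta(m)+O(\log n/n)$ of all primes of degree $n$, and those for which $(d_1,d_2)$ is not onto form an exponentially small proportion. The proportion of $(P,a)\in\cF_n$ with $H/\eps^2H\cong M$ is therefore
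\[
 \sum_m\delta(m)\kappa_m(M)+O\!\left(\frac{\log n}n\right)=\prob(M)+O\!\left(\frac{\log n}n\right).\qedhere
\]
\end{proof}

\end{document}
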